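\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}

\title[Ginzburg--Landau vortices of degrees two and three]
{A Short Proof of Nondegeneracy and the Morse Index for
Ginzburg--Landau Vortices of Degrees Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Pino, Liu, Musso, Wei and Yang showed that the radial Ginzburg--Landau
vortices of degrees two and three are nondegenerate, with Morse indices two
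and six. We give a short proof that can be checked by hand. Two simple bounds
on the profile allow us to compare the linearized operator with the Bessel
operator from below and with the harmonic oscillator from above.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Vortices in superconductors and superfluids are modelled by the
Ginzburg--Landau equation
\[
 -\Delta u=(1-|u|^2)u,\qquad u:\R^2\longrightarrow\C ;
\]
see \cite{BBH,PR} for the general theory. In each degree $n\ge1$ it has a
smooth solution $u_n=f_n(r)e^{in\theta}$, whose profile is determined by
\begin{equation}\label{ode}
 f_n''+\frac1rf_n'-\frac{n^2}{r^2}f_n+(1-f_n^2)f_n=0,
 \qquad f_n(0)=0,\quad f_n(\infty)=1,\quad f_n\ge0 .
\end{equation}
We take from \cite{CEQ,HH} the classical facts that $0<f_n<1$ and $f_n'>0$ on
$(0,\infty)$, and that near the origin $f_n/r^n$ is a smooth positive function
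of $r^2$.

Linearizing at $u_n$ gives the real-linear operator and the quadratic form
\begin{align*}
 \mathcal L_nv&=-\Delta v-(1-f_n^2)v+2u_n\re(\overline{u_n}v),\\
 I_n[v]&=\int_{\R^2}\Bigl(|\nabla v|^2-(1-f_n^2)|v|^2
 +2\bigl[\re(\overline{u_n}v)\bigr]^2\Bigr)\dd x .
\end{align*}
The Morse index $\ind_\R(\mathcal L_n)$ is the largest dimension of a real
subspace of $H^1(\R^2;\C)$ on which $I_n$ is negative definite. By density,
$H^1$ may be replaced here by $C_c^\infty$.

The vortex $u_1$ is stable and nondegenerate \cite{Mir,PR,DFK}, while the
vortices of higher degree are unstable \cite{OS}. Nondegeneracy in all degrees
was asserted in \cite{Beau}, but one step of that argument is questioned in
\cite{DLMWY}. In the latter paper del Pino, Liu, Musso, Wei and Yang
established the following result, which we prove again here.

\begin{theorem}\label{t:main}
Let $n\in\{2,3\}$. Then
\[
 \ker_{C^2\cap L^\infty}\mathcal L_n
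 =\spann_\R\{iu_n,\partial_{x_1}u_n,\partial_{x_2}u_n\},
 \qquad \ker_{L^2}\mathcal L_n=\{0\},
\]
and $\ind_\R(\mathcal L_2)=2$, $\ind_\R(\mathcal L_3)=6$.
\end{theorem}

We also recover their description of the individual Fourier blocks $Q_m$,
which are defined in \eqref{qm}.

\begin{theorem}\label{t:block}
Let $n\in\{2,3\}$. On real pairs, $Q_m$ has index one and trivial $L^2$ kernel
if $2\le m\le2n-2$, and is strictly positive if $m\ge2n-1$.
\end{theorem}

The proof in \cite{DLMWY} encloses $f_2$ and $f_3$ between algebraic barriers
and substitutes these into the blocks. In degree three this leads to polynomial
inequalities of degree up to sixteen. They are certified by computer through
Bernstein coefficients, and one supersolution is found by linear programming.
The method has since been used in a symmetry class for degrees eight and nine
\cite{CLWY}, and in a conditional, computer-assisted study of degrees four to
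eight \cite{Rens}. The magnetic vortex of degree two is treated in \cite{WWY}.

Our proof is shorter for three reasons.
\begin{enumerate}
\item The upper bound on the index uses only $r^2(1-f_n^2)\le n^2+2$. No
barrier is substituted into the blocks. What remains to be checked is the sign
of three quadratic polynomials and of one alternating series.
\item All negative directions come at once from the harmonic oscillator,
through the bound $f_n\le r/(2\sqrt{n^2-1})$. No integral is evaluated.
\item The bounded kernel is obtained from the index count by a cutoff. We need
no information on the essential spectrum and no asymptotic expansion at
infinity, either for $f_n$ or for the linearized system.
\end{enumerate}

Several ingredients are borrowed, although we prove all of them. The Fourier
decomposition and the ground-state identities for the symmetry modes go back to
the degree-one theory \cite{Mir,PR,DFK}, and we use them as in \cite{DLMWY}.
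From \cite{DLMWY} we also take three ideas: to look for a subsolution $g$ with
$g^2$ rational, to eliminate one component of a block by completing a square,
and to bound the index by making the other component vanish at one radius.
Dividing by the profile before completing the square is done in \cite{WWY}, and
truncated Bessel series serve as inner supersolutions in \cite{Rens}.
Logarithmic cutoffs are a standard device.

Section~\ref{s:pre} sets up the blocks and proves the two bounds on the
profile. Section~\ref{s:proof} contains the proofs of the theorems.

\section{Fourier blocks and two bounds for the profile}\label{s:pre}

From now on $n\in\{2,3\}$, and we write $u,f,\mathcal L,I$ without the
subscript. For a radial function, $\Delta h=h''+h'/r$.

Expand $v\in C_c^\infty(\R^2;\C)$ as $v=\sum_{j\in\mathbb Z}v_j(r)e^{ij\theta}$.
Each $v_j$ is smooth on $[0,\infty)$ with bounded support, and $v_j(0)=0$ for
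$j\ne0$. Put
\begin{align}
 S_j[a]&=\int_0^\infty\Bigl\{|a'|^2
 +\Bigl(\frac{j^2}{r^2}-1+f^2\Bigr)|a|^2\Bigr\}r\dd r,\notag\\
 Q_m[a,b]&=S_{n-m}[a]+S_{n+m}[b]+\int_0^\infty f^2|a+b|^2\,r\dd r.\label{qm}
\end{align}
Parseval's identity gives
\begin{equation}\label{dec}
 \frac{I[v]}{2\pi}=S_n[v_n]+2\int_0^\infty f^2(\re v_n)^2r\dd r
 +\sum_{m\ge1}Q_m[v_{n-m},\overline{v_{n+m}}].
\end{equation}
When discussing the block $m$ we always write $a=v_{n-m}$ and
$b=\overline{v_{n+m}}$. In this notation a solution of $\mathcal Lv=0$ satisfies
\begin{equation}\label{sys}
\begin{aligned}
 \Delta a&=\bigl((n-m)^2r^{-2}+2f^2-1\bigr)a+f^2b,\\
 \Delta b&=\bigl((n+m)^2r^{-2}+2f^2-1\bigr)b+f^2a.
\end{aligned}
\end{equation}

\begin{proposition}\label{p:bounds}
Let $M=n^2+2$. For all $r>0$,
\begin{align}
 f^2&\le\frac{r^2}{4(n^2-1)},\label{up}\\
 r^2(1-f^2)&\le M.\label{low}
\end{align}
\end{proposition}

\begin{proof}
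The function $f/r$ tends to zero at both ends of $(0,\infty)$, so it attains
its maximum. At that point $f'=f/r$ and $f''\le0$. Hence \eqref{ode} gives
$(n^2-1)/r^2\le1-f^2$ there, and
\[
 \frac{f^2}{r^2}\le\frac{f^2(1-f^2)}{n^2-1}\le\frac1{4(n^2-1)} .
\]
This proves \eqref{up}.

For \eqref{low}, set
\[
 y=\frac M{r^2},\qquad G=1+y+4y^3,\qquad g=G^{-1/2}.
\]
Then
\begin{equation}\label{g1}
 r^2(1-g^2)=M-\frac{My(1-2y)^2}{G}\le M,
\end{equation}
so it is enough to show $g\le f$. Since $r\partial_r=-2y\partial_y$,
\begin{align*}
 \frac{r^2\Delta g}g&=\frac{3(y+12y^3)^2-2G(y+36y^3)}{G^2}\\
 &=-2+\frac{(1-2y)^2(2+10y+35y^2+44y^3+44y^4)}{G^2}.
\end{align*}
Adding \eqref{g1} and using $M\le11$, we find that $g$ is a subsolution of
\eqref{ode}:
\[
 \frac{r^2\Delta g}g-n^2+r^2(1-g^2)
 \ge\frac{(1-2y)^2(2-y+24y^2+44y^3)}{G^2}\ge0 .
\]
Therefore $\Phi=rf^2(g/f)'=r(fg'-gf')$ satisfies $\Phi'\ge rfg(g^2-f^2)$, and
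$\Phi(0)=0$. Suppose that $(\alpha,\beta)$ is a component of $\{g>f\}$. Then
$\Phi(\alpha)\ge0$, so $\Phi>0$ on $(\alpha,\beta)$. Thus $g/f$ is increasing
and greater than one on this interval. This is impossible, since $g/f\to1$ as
$r\to\beta$, whether $\beta$ is finite or not.
\end{proof}

\section{Nondegeneracy and Morse index}\label{s:proof}

All our lower bounds come from the ground-state identity. If $h$ is real,
smooth and has no zero in $[\alpha,\beta]\subset(0,\infty)$, expanding the
square gives
\begin{equation}\label{gs}
 \int_\alpha^\beta\Bigl(|a'|^2+\frac{\Delta h}h|a|^2\Bigr)r\dd r
 =\int_\alpha^\beta h^2\Bigl|\Bigl(\frac ah\Bigr)'\Bigr|^2r\dd r
 +\Bigl[\frac{rh'}h|a|^2\Bigr]_\alpha^\beta .
\end{equation}
We apply it to Fourier coefficients of functions in $C_c^\infty$, so there is
no boundary term at infinity. There is none at a simple zero of $h$ where $a$
also vanishes. There is none at the origin either: in each application,
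$rh'/h$ is bounded near $0$ and $a(0)=0$, or else $rh'/h\to0$.

\subsection{The modes $m=0$, $m=1$ and $m\ge2n-1$}
Taking $h=f$ gives, whenever $a(0)=0$,
\begin{equation}\label{phase}
 S_n[a]=\int_0^\infty f^2\Bigl|\Bigl(\frac af\Bigr)'\Bigr|^2r\dd r\ge0 .
\end{equation}
Next let $q=nf/r+f'$ and $p=nf/r-f'$. With $z=x_1+ix_2$ we have
\begin{equation}\label{trans}
 2\partial_zu=qe^{i(n-1)\theta},\qquad 2\partial_{\bar z}u=-pe^{i(n+1)\theta}.
\end{equation}
Clearly $q>0$. Also $p>0$, because $(r^{n+1}p)'=r^{n+1}(1-f^2)f$ by
\eqref{ode}. Near the origin $q/r^{n-1}$ and $p/r^{n+1}$ are smooth and
positive. Since $\mathcal L\partial_{x_1}u=0$, the pair $(q,-p)$ solves
\eqref{sys} with $m=1$. Applying \eqref{gs} to $a$ with $h=q$ and to $b$ with
$h=p$, we obtain, whenever $a(0)=b(0)=0$,
\begin{equation}\label{q1}
 Q_1[a,b]=\int_0^\infty\Bigl\{q^2\Bigl|\Bigl(\frac aq\Bigr)'\Bigr|^2
 +p^2\Bigl|\Bigl(\frac bp\Bigr)'\Bigr|^2
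 +f^2pq\Bigl|\frac aq+\frac bp\Bigr|^2\Bigr\}r\dd r\ge0 .
\end{equation}
For $m\ge2n-1$ we have $(n-m)^2\ge(n-1)^2$ and $(n+m)^2\ge(n+1)^2+1$, so
\begin{equation}\label{high}
 Q_m[a,b]\ge Q_1[a,b]+\int_0^\infty|b|^2\frac{\dd r}r
 \ge\int_0^\infty|b|^2\frac{\dd r}r .
\end{equation}

\subsection{The intermediate modes}
The next proposition is the heart of the proof.

\begin{proposition}\label{p:trace}
For each $m$ with $2\le m\le2n-2$ there is a radius $r_m>0$ such that
\[
 a(r_m)=0\quad\Longrightarrow\quad
 Q_m[a,b]\ge\int_0^{r_m}f^2|a|^2\,r\dd r .
\]
\end{proposition}

We first reduce it to a scalar problem. Put
\[
 k=|n-m|,\qquad A=(n+m)^2-n^2,\qquad W=r^2f^2,\qquad s=r^2 .
\]
By \eqref{phase}, $S_{n+m}[b]\ge A\int_0^\infty|b|^2\dd r/r$. Moreover
$A|b|^2+W|a+b|^2\ge\frac{AW}{A+W}|a|^2$. Hence
\begin{equation}\label{scalar}
 Q_m[a,b]\ge\int_0^\infty\Bigl(|a'|^2+\frac{V_m}{r^2}|a|^2\Bigr)r\dd r,
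 \qquad V_m=k^2-s+W+\frac{AW}{A+W}.
\end{equation}
We use two lower bounds for $V_m$. Dropping its last term gives
\begin{equation}\label{inner}
 \frac{V_m}{r^2}\ge\frac{k^2}{r^2}-1+f^2=\frac{\Delta J_k}{J_k}+f^2
\end{equation}
away from the zeros of the Bessel function $J_k$. On the other hand,
\eqref{low} says that $W\ge s-M$. Since $A\ge12>M$, this gives
\begin{equation}\label{outer}
 V_m\ge k^2-M+A-\frac{A^2}{s+A-M}.
\end{equation}
Recall that the first two positive zeros of $J_0$ are $j_{0,1}\approx2.40$ and
$j_{0,2}\approx5.52$, and that the first positive zero of $J_1$ is
$j_{1,1}\approx3.83$ \cite[Table~9.5]{AS}.

In every case we shall take $r_m\le j_{k,1}$. If $a(r_m)=0$, then \eqref{inner}
and \eqref{gs} with $h=J_k$ show that the part of the integral in
\eqref{scalar} over $(0,r_m)$ is at least $\int_0^{r_m}f^2|a|^2r\dd r$.
It remains to prove that
\begin{equation}\label{goal}
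 \int_{r_m}^\infty\Bigl(|a'|^2+\frac{V_m}{r^2}|a|^2\Bigr)r\dd r\ge0
 \qquad\text{if }a(r_m)=0 .
\end{equation}
Applying \eqref{gs} with $h=1-r_m^2/r^2$, for which
$r^2\Delta h/h=-4r_m^2/(s-r_m^2)$, we see that a sufficient condition is
\begin{equation}\label{suff}
 V_m+\frac{4r_m^2}{s-r_m^2}\ge0\qquad\text{for }s>r_m^2 .
\end{equation}

\subsection{Degree two}
Here $m=2$, $k=0$, $M=6$ and $A=12$. Take $r_2=\sqrt5<j_{0,1}$. By
\eqref{outer}, the left side of \eqref{suff} is at least
\[
 6-\frac{144}{s+6}+\frac{20}{s-5}=\frac{6(s-10)^2+2s+60}{(s+6)(s-5)}>0 .
\]

\subsection{Degree three}
Now $M=11$.

\medskip\noindent
\textit{The modes $m=2$ and $m=4$.}
Both have $k=1$, with $A=16$ and $A=40$ respectively. As $AW/(A+W)$ increases
with $A$, we have $V_4\ge V_2$. Take $r_2=r_4=\sqrt{12}<j_{1,1}$. By
\eqref{outer} for $m=2$, the left side of \eqref{suff} is in both cases at least
\[
 6-\frac{256}{s+5}+\frac{48}{s-12}=\frac{6(s-21)^2+2s+306}{(s+5)(s-12)}>0 .
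\]

\medskip\noindent
\textit{The mode $m=3$.}
Here $k=0$ and $A=27$. We take $r_3=j_{0,1}$ and prove \eqref{goal} by
following $J_0$ past its first zero, as far as
$\rho=\sqrt{11}\in(j_{0,1},j_{0,2})$. On $[\rho,\infty)$ we use
\[
 h=r^{-3}\Bigl(1-\frac{11}{3r^2}\Bigr)^5,\qquad
 \sigma:=\frac{rh'}h=-3+\frac{110}{3s-11},\qquad \sigma(\rho)=2 .
\]
In terms of $t=s-11\ge0$,
\[
 \frac{r^2\Delta h}h=r\sigma'+\sigma^2=-11+\frac{180t^2}{(3t+22)^2},
\]
while \eqref{outer} reads $V_3\ge-11+27t/(t+27)$. Thus
\[
 V_3-\frac{r^2\Delta h}h\ge\frac{9t\,(7t^2-144t+1452)}{(t+27)(3t+22)^2}\ge0,
\]
because $7t^2-144t+1452=7(t-11)^2+10t+605$. We apply \eqref{gs} with this $h$
on $(\rho,\infty)$, and with $J_0$ on $(r_3,\rho)$, where \eqref{inner} is
available. It follows that the integral in \eqref{goal} is at least
\begin{equation}\label{jump}
 \Bigl(\frac{\rho J_0'(\rho)}{J_0(\rho)}-2\Bigr)|a(\rho)|^2 .
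\end{equation}
The power series of $J_0$ gives
\begin{align*}
 J_0(\rho)-\frac\rho2J_0'(\rho)
 &=1-\sum_{j\ge2}(-1)^j\frac{j-1}{(j!)^2}\Bigl(\frac{11}4\Bigr)^j\\
 &>1-1.891+1.155-0.298+0.043-0.005>0,
\end{align*}
since the terms alternate in sign and decrease in modulus from $j=2$ on. As
$J_0(\rho)<0$, the quantity \eqref{jump} is nonnegative. This completes the
proof of Proposition~\ref{p:trace}.\qed

\subsection{Negative directions}

\begin{lemma}\label{l:neg}
There are real functions $a_j(r)$, $|j|\le n-2$, such that the functions
$a_je^{ij\theta}$ are nonzero elements of $C_c^\infty(\R^2;\C)$ and $I$ is
negative definite on their complex span $N$.
\end{lemma}

\begin{proof}
If $v$ contains only the frequencies $|j|\le n-2$, then $b=0$ in every block,
and by \eqref{dec} $I[v]$ equals
\[
 H[v]:=\int_{\R^2}\bigl(|\nabla v|^2+(2f^2-1)|v|^2\bigr)\dd x .
\]
Let $\omega=1/(2n-2)$. For $n=2,3$, \eqref{up} gives $2f^2\le\omega^2r^2$, and
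the inequality is strict for large $r$. The functions
\[
 r^{|j|}e^{-\omega r^2/2}e^{ij\theta},\qquad |j|\le n-2,
\]
are orthogonal eigenfunctions of $-\Delta+\omega^2r^2$ with eigenvalues
$2\omega(|j|+1)\le1$. So $H$ is negative definite on their span. Since $H$ is
continuous on $H^1$, this remains true after we multiply them by a suitable
radial cutoff, equal to one on a large disc.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:block}]
For a continuous function $v$ define
\[
 \Lambda v=\bigl(v_{n-m}(r_m)\bigr)_{2\le m\le2n-2}\in\C^{2n-3}.
\]

\textit{The index.}
If $v\in C_c^\infty$ and $\Lambda v=0$, then every term of \eqref{dec} is
nonnegative, by \eqref{phase}, \eqref{q1}, \eqref{high} and
Proposition~\ref{p:trace}. Hence $\Lambda$ is injective on every real subspace
of $C_c^\infty$ on which $I$ is negative definite, and the index is at most
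$2(2n-3)$. The space $N$ has exactly this real dimension. So the index is $2$
for $n=2$ and $6$ for $n=3$. We also see that $\Lambda$ maps $N$ onto
$\C^{2n-3}$.

\smallskip
\textit{The bounded kernel.}
The fields $iu$, $\partial_{x_1}u$, $\partial_{x_2}u$ solve $\mathcal Lv=0$ by
symmetry. They are bounded, by \eqref{trans} and $0<p,q<2nf/r$.

Conversely, let $v$ be a bounded solution. It is smooth by elliptic regularity.
Fix a smooth $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$,
and let $\chi_R=\eta(\log r/\log R)$. Testing the equation with $\chi_R^2v$
gives
\begin{equation}\label{cut}
 I[\chi_Rv]=\int_{\R^2}|\nabla\chi_R|^2|v|^2\dd x
 \le\frac{C\|v\|_\infty^2}{\log R}\longrightarrow0\qquad(R\to\infty).
\end{equation}
Choose $\psi\in N$ with $\Lambda\psi=\Lambda v$. For large $R$ we have
$\Lambda(\chi_Rv-\psi)=0$, and $\mathcal L(\chi_Rv)=0$ on the support of
$\psi$. Therefore
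\[
 0\le I[\chi_Rv-\psi]=I[\chi_Rv]+I[\psi]\longrightarrow I[\psi].
\]
This forces $\psi=0$, that is, $\Lambda v=0$.

Consequently $I[\chi_Rv]/2\pi$ dominates each of the nonnegative integrals in
\eqref{phase}, \eqref{q1}, \eqref{high} and Proposition~\ref{p:trace}, as well
as the second term of \eqref{dec}, all computed for $\chi_Rv$. Since
$\chi_R=1$ for $r\le R$, \eqref{cut} shows that the corresponding integrands
for $v$ vanish identically. This has the following consequences.
\begin{itemize}
\item For $m=0$, $v_n=icf$ with $c\in\R$.
\item For $m=1$, $(a,b)=\lambda(q,-p)$ with $\lambda\in\C$.
\item For $m\ge2$, one of $a,b$ vanishes on an interval. By \eqref{sys} so does
the other, and then $a\equiv b\equiv0$ by uniqueness for this system.
\end{itemize}
By \eqref{trans},
\[
 v=icu+2\lambda\,\partial_zu+2\bar\lambda\,\partial_{\bar z}u
 \in\spann_\R\{iu,\partial_{x_1}u,\partial_{x_2}u\}.
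\]

\smallskip
\textit{The $L^2$ kernel.}
An $L^2$ solution is smooth and belongs to $H^2(\R^2)\subset L^\infty(\R^2)$,
so it has the form just found. Its coefficients $icf$ and $\lambda q$ lie in
$L^2(r\dd r)$. Since $f\to1$ and $q\ge nf/r$, this requires $c=\lambda=0$.
Theorem~\ref{t:main} is proved.

\smallskip
\textit{The blocks.}
The domain of $Q_m$ consists of the real pairs for which
$v=ae^{i(n-m)\theta}+be^{i(n+m)\theta}$ lies in $H^1$, and the pairs with
$v\in C_c^\infty$ are dense in it. An element of the $L^2$ kernel of $Q_m$
gives an $L^2$ solution of $\mathcal Lv=0$, so it is zero. For $2\le m\le2n-2$
the index of $Q_m$ is at most one by Proposition~\ref{p:trace}, and
$Q_m[a_{n-m},0]<0$ by Lemma~\ref{l:neg}. For $m\ge2n-1$ we have $Q_m\ge0$ by
\eqref{high}. A pair with $Q_m[a,b]=0$ then minimizes $Q_m$, so it lies in the
kernel and vanishes. This proves Theorem~\ref{t:block}.
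\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun (eds.),
\emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{Beau} A. Beaulieu,
\emph{Bounded solutions for an ordinary differential system from the
Ginzburg--Landau theory}, arXiv:1909.12621.

\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein,
\emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang,
\emph{On Brezis' open problem 2.4}, arXiv:2610.34979.

\bibitem{CEQ} X. Chen, C. M. Elliott and T. Qi,
\emph{Shooting method for vortex solutions of a complex-valued
Ginzburg--Landau equation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124}
(1994), 1075--1088.

\bibitem{DFK} M. del Pino, P. Felmer and M. Kowalczyk,
\emph{Minimality and nondegeneracy of degree-one Ginzburg--Landau vortex as a
Hardy's type inequality}, Int. Math. Res. Not. (2004), no.~30, 1511--1527.

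\bibitem{DLMWY} M. del Pino, Y. Liu, M. Musso, J. Wei and W. Yang,
\emph{Nondegeneracy and Morse index of Ginzburg--Landau vortices},
arXiv:2608.04976.

\bibitem{HH} R.-M. Herv\'e and M. Herv\'e,
\emph{\'Etude qualitative des solutions r\'eelles d'une \'equation
diff\'erentielle li\'ee \`a l'\'equation de Ginzburg--Landau},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 427--440.

\bibitem{Mir} P. Mironescu,
\emph{On the stability of radial solutions of the Ginzburg--Landau equation},
J. Funct. Anal. \textbf{130} (1995), 334--344.

\bibitem{OS} Yu. N. Ovchinnikov and I. M. Sigal,
\emph{Ginzburg--Landau equation I. Static vortices},
CRM Proc. Lecture Notes \textbf{12}, Amer. Math. Soc., 1997, 199--220.

\bibitem{PR} F. Pacard and T. Rivi\`ere,
\emph{Linear and Nonlinear Aspects of Vortices}, Birkh\"auser, 2000.

\bibitem{Rens} D. Rens,
\emph{Computer-assisted Morse indices of nonmagnetic Ginzburg--Landau vortices
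of degrees four through eight}, arXiv:2612.04434.

\bibitem{WWY} S. Wang, J. Wei and Z. Ye,
\emph{Nondegeneracy of the degree-two magnetic Ginzburg--Landau vortex},
arXiv:2612.07059.

\end{thebibliography}

\end{document}
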